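\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand\eps\varepsilon
\newcommand\lb[1]{{\langle}_{#1}}
\newcommand\rb[1]{{\rangle}_{#1}}
\newcommand\bx{\bar x}
\newcommand\by{\bar y}
\newcommand\ba{\bar a}
\newcommand\bl{\bar\gamma_0}
\newcommand\SC{\mathcal S}
\newcommand\red\Rightarrow

\begin{document}

\title{The cogrowth functions of finitely presented algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Many questions about an associative algebra come down to the combinatorics of the words forbidden by its relations; see \cite{Ufn,BBL}.

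Let $A=F\langle X\rangle/I$, where $X$ is a finite ordered alphabet. Compare words first by length and then lexicographically. A word is \emph{reducible} if it is the leading word of a nonzero element of~$I$. A reducible word with no proper reducible subwords is an \emph{obstruction}. Thus the obstructions are the leading words of the reduced Gr\"obner basis of~$I$. The \emph{cogrowth} $O_A(n)$ is the number of obstructions of length at most~$n$.

A.~Ya.~Belov asked how this function can grow (see the introduction to~\cite{Lav}). The problem of defining a periodic word by forbidden subwords belongs to this question. After the exponential estimates of Chelnokov~\cite{Chel}, it was shown by Lavrov~\cite{Lav} and by Bogdanov and Chelnokov~\cite{BC} that the longest period of a binary word with $n$ obstructions is the $n$th Fibonacci number. For a finitely presented algebra, not necessarily monomial, Kanel-Belov, Melnikov and Mitrofanov~\cite{KMM} proved a gap theorem: the cogrowth is either bounded or at least $\log_2n-C$. We know of no earlier description of the functions that occur above this gap, and of no earlier example in which the order $\log n$ is attained.

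In this paper we describe the cogrowth functions of finitely presented algebras over an arbitrary field (Theorem~\ref{main}). Up to a bounded factor, the only restrictions are the logarithmic gap, an exponential upper bound, and one semicomputability condition. For strictly increasing functions the description is exact up to an additive constant. We also show that the coefficient of $\log_2 n$ in the gap theorem cannot be increased, even for graded algebras (Theorem~\ref{sharp}). Finally, we describe up to linear equivalence the cogrowth of finitely presented graded algebras over~$\mathbb F_p$ (Theorem~\ref{graded}). The corresponding problem for the growth of finitely generated algebras was solved by Bell and Zelmanov~\cite{BZ}.

The main step is an embedding theorem. Belyaev~\cite{Bel} proved the analogue for algebras of Higman's theorem on subgroups of finitely presented groups, and Bahturin and Olshanskii~\cite{BO} controlled the distortion of such embeddings. We control the Gr\"obner basis. A recursively presented algebra embeds in a finitely presented one whose obstructions are the old ones together with only $O(\log n)$ new ones of length at most~$n$ (Theorem~\ref{embed}). Simulating a machine by the reductions of a finite Gr\"obner basis is a known device, see for instance~\cite{IM}, and we use Minsky's coding of registers by prime exponents~\cite{Min}. The difficulty is to start infinitely many computations while creating so few obstructions. This is done in Section~\ref{doubling}.

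\section{Preliminaries}

Fix a field $F$. All algebras are nonzero, associative and unital, and are given together with a finite ordered alphabet of generators. An algebra is \emph{graded} if it is defined by relations that are homogeneous with respect to length. The letter $C$ denotes constants independent of~$n$. By a \emph{counting function} we mean a nondecreasing function $f\colon\mathbb Z_{\ge0}\to\mathbb Z_{\ge0}$ with $f(0)=0$. We put $\Delta f(n)=f(n)-f(n-1)$.

\begin{lm}[{\cite[Corollary 1]{KMM}}]\label{gap}
If $A$ is finitely presented, then either $O_A$ is bounded or $O_A(n)\ge\log_2n-C$ for all $n\ge1$. \qed
\end{lm}

An integer-valued function $\Phi$ is \emph{lower semicomputable} if the set of pairs $(n,i)$ with $i\le\Phi(n)$ is recursively enumerable.

\begin{df}
A counting function $f$ is \emph{admissible} if there is an integer $K\ge2$ such that $\Delta f(n)\le K^n$ for all $n\ge 1$ and the function
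$$
 \Phi_{f,K}(n)=\sum_{j=1}^n\Delta f(j)\,K^{n-j}
$$
is lower semicomputable.
\end{df}

In particular, every computable counting function of at most exponential growth is admissible. Our main result is the following.

\begin{thm}\label{main}
\emph{(1)} The cogrowth of every finitely presented algebra is admissible.

\emph{(2)} For every admissible $f$ and every $\eps>0$ there is a finitely presented algebra $A$ such that
$$
 f(n)\le O_A(n)\le f(n)+(1+\eps)\log_2n+C\qquad(n\ge1).
$$

\emph{(3)} A strictly increasing counting function $f$ is admissible if and only if there is a finitely presented algebra $A$ for which $O_A(n)-f(n)$ is eventually constant.
\end{thm}

Write $f\asymp g$ if $C^{-1}f(n)\le g(n)\le Cf(n)$ for all large~$n$. Together with Lemma~\ref{gap}, the theorem gives the following description.

\begin{cor}
Let $f$ be an unbounded counting function. A finitely presented algebra $A$ with $O_A\asymp f$ exists if and only if $\liminf f(n)/\log n>0$ and $f\asymp g$ for some admissible~$g$. \qed
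\end{cor}

\begin{example}
Let $E$ be a recursively enumerable set of integers that is not recursive. By part~(3), some finitely presented algebra has, for all large $n$, two obstructions of length $n$ if $n\in E$ and one otherwise. The words ``two'' and ``one'' cannot be interchanged. Indeed, $\Phi_{f,K}$ would then be semicomputable from both sides, and $E$ would be recursive.
\end{example}

The theorem rests on the next two results.

\begin{thm}\label{sharp}
For every integer $t\ge1$ there is a finitely presented graded algebra whose cogrowth is $(1+2/t)\log_2n+O(1)$.
\end{thm}

\begin{remark}
For periodic words, the base $2$ in the first estimate~\cite{Chel} was later replaced by the golden ratio~\cite{Lav,BC}. Theorem~\ref{sharp} shows that no such improvement of Lemma~\ref{gap} is possible.
\end{remark}

\begin{df}
An algebra $B=F\langle X\rangle/I$ is \emph{recursively presented} if there are a finite set $\Lambda\subseteq F$ and an algorithm listing generators $\rho_0,\rho_1,\dots$ of the ideal~$I$, each written as a sum of products of elements of $X\cup\Lambda$. Empty sums and products are allowed.
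\end{df}

This class contains all finitely presented algebras, and all monomial algebras with a recursively enumerable set of relations.

\begin{thm}\label{embed}
For every $t\ge1$ there is a computable counting function $\psi_t$ with $\Delta\psi_t\le1$ and $\psi_t(n)=(1+2/t)\log_2n+O(1)$ that has the following property. Every recursively presented algebra $B$ embeds in a finitely presented algebra $A$, whose ordered alphabet extends that of~$B$, so that every obstruction of $B$ is an obstruction of $A$ and the function
$$
 O_A(n)-O_B(n)-\psi_t(n)
$$
is eventually constant.
\end{thm}

Theorem~\ref{sharp} is proved in Section~\ref{doubling}. Theorems~\ref{embed} and~\ref{main} are proved at the end of Section~\ref{real}.

\medskip
We define algebras by rules. A \emph{rule} $w\to g$ consists of a nonempty word $w$ and a linear combination $g$ of smaller words; it stands for the relation $w-g$. We write $g\red g'$ if $g'$ is obtained from $g$ by applying rules finitely many times to subwords of the summands. An \emph{ambiguity} is a word covered by two distinct occurrences of left sides that have a common position. It is \emph{resolvable} if the results of applying the two rules can be rewritten to the same element. A system of rules is \emph{complete} if no left side is a subword of another and all ambiguities are resolvable.

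\begin{lm}[{Diamond Lemma, \cite[Theorem 1.2]{Berg}}]\label{diamond}
The left sides of a complete system are exactly the obstructions of the algebra it defines. Every algebra $F\langle X\rangle/I$ is defined by a complete system, namely its reduced Gr\"obner basis, and this system rewrites every element of $I$ to~$0$. \qed
\end{lm}

To keep track of ambiguities, we single out three disjoint kinds of letters: \emph{left letters}, \emph{right letters} and \emph{heads}. A word is \emph{headed} if it has the form $uhv$, where $u$ consists of left letters, $h$ is a head, and $v$ consists of right letters. The words $u$ and $v$ may be empty.

\begin{prop}\label{heads}
If two occurrences of headed words have a common position, then their heads occupy the same position.
\end{prop}

\begin{proof}
If the common position carries a left letter, then both heads are at the nearest position to its right that does not carry a left letter. The case of a right letter is symmetric, and the case of a head is clear.
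\end{proof}

In particular, a system with headed left sides has no ambiguities if any two left sides with the same head have different letters at some position relative to that head. We call such a system \emph{separated}.

\section{Doubling}\label{doubling}

Throughout this section the integer $t\ge1$ is fixed. We construct a complete system $\SC_t$ with finitely many short rules and a sequence of long ones. The length of the long rules almost doubles $t$ times in a row. Two further steps, which add little length, allow the process to start again.

The alphabet $\Sigma$ consists of
\begin{itemize}
\item the left letters $x$, $y$, $s'$, $b_0,\dots,b_t$;
\item the right letters $\bx$, $\by$, $s$, $m_0,\dots,m_t$, and the brackets $\lb1,\dots,\lb{t+1}$ and $\rb0,\dots,\rb t$;
\item the heads $c$, $c_1,\dots,c_t$, $d$, $d'$, $r$, $l$, $l'$, $z$, $m_{t+1}$.
\end{itemize}
Fix an order on $\Sigma$ in which
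\begin{gather*}
 c>r>y>d>x>l'>l,\qquad z>l,\qquad d'>\bx>\by,\\
 s'>b_0>m_1>b_1>\dots>m_t>b_t>m_{t+1}.
\end{gather*}
The \emph{short rules} are
\begin{gather}
 yc_j\lb j\to ddc\quad(1\le j\le t),\qquad yc\by\to ddc,\qquad yd\to dy,\qquad xd\to xx;\label{s1}\\
 xc\by\to0,\qquad yc\bx\to0,\qquad xc\bx\to xrd',\qquad d'\bx\to\bx d',\qquad d'\by\to\by\by;\label{s2}\\
 r\bar\xi\to\xi r,\qquad \xi l\to l\bar\xi,\qquad \xi l'\to l'\xi\qquad(\xi\in\{x,y\});\label{s3}\\
 r\rb jm_j\to l\rb{j+1}m_{j+1}-l'yc_{j+1}\quad(0\le j<t),\qquad r\rb tm_t\to yyz;\label{s4}\\
 b_jl\to m_{j+1}\lb{j+1}\quad(0\le j\le t),\qquad b_jl'\to b_{j+1}y\quad(0\le j<t);\label{s5}\\
 zss\to l\rb0m_0,\qquad s's'm_{t+1}\lb{t+1}\to b_0yyr.\label{s6}
\end{gather}
For $1\le j\le t$ put
$$
 U_j=\{b_i:i\ge j\}\cup\{m_i:i>j\},\qquad
 V_j=\{m_i:i>j\}\cup\{c_i:i>j\}\cup\{z\}.
$$
The \emph{bracket rules} are
\begin{equation}\label{s7}
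 \rb j\lambda\to0\quad(\lambda\in U_j),\qquad \mu\lb j\to0\quad(\mu\in V_j),\qquad 1\le j\le t.
\end{equation}
All these rules are homogeneous, and the words on the right sides are smaller than the left sides.

For $k,n\ge1$ define the homogeneous elements
\begin{align*}
 P_j(k,n)&=m_j\lb j\,\by^k\bx^n\by^k\,\rb jm_j-b_j\,y^{k+1}x^ny^{k+1}\,c_j\qquad(1\le j\le t),\\
 Q(k,n)&=b_t\,y^kx^ny^{k+2}\,z,\\
 R(k,n)&=m_{t+1}\lb{t+1}\,\by^k\bx^n\by^{k+2}\,\rb0m_0.
\end{align*}
The leading word of $P_j(k,n)$ is the first one.

\begin{df}
The sequence $G_1,G_2,\dots$ starts with $G_1=P_1(2,1)$, and each term determines the next as follows:
\begin{align*}
 P_j(k,n)&\mapsto P_{j+1}(k+1,\,2n+2k+1)\quad(j<t), & Q(k,n)&\mapsto R(k,n),\\
 P_t(k,n)&\mapsto Q(k+1,\,2n+2k+1), & R(k,n)&\mapsto P_1(k+2,n).
\end{align*}
The \emph{long rules} are the rules that stand for the relations~$G_i$. The system $\SC_t$ consists of the short, bracket and long rules. Let $\psi_t(n)$ be the number of elements $G_i$ of degree at most~$n$.
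\end{df}

The sequence splits into cycles $P_1,\dots,P_t,Q,R$. Over one cycle the parameter $k$ increases by $t+2$. Hence, for a fixed $j$, the terms of type $P_j$ have distinct values of~$k$. The $N$th term of type $R$, which we denote by $R_N$, has $k=(t+2)N$.

The degree of $G_1$ is $9$. The steps in the left column change a degree $\ell$ to $2\ell-1$, and those in the right column change it to $\ell+2$. So all degrees are odd and distinct, and one cycle changes $\ell-1$ to $2^t(\ell-1)+4$. Therefore $\psi_t$ is computable, $\Delta\psi_t\le1$, and
\begin{equation}\label{psi}
 \psi_t(n)=(1+2/t)\log_2n+O(1).
\end{equation}

Informally, any two leading words of type $P_j$ overlap in the letter $m_j$. The head $c$ compares their parameters $k$, and only the overlap of a word with itself survives. The result is written with new end letters, so it does not overlap its parent. After $t$ steps the end letters run out, and $Q$ and $R$ restore the initial ones.

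\begin{prop}\label{calc}
The short rules give the following reductions.

\emph{(1)} $Q(k,n)\,ss\red R(k,n)$ and $s's'R(k,n)\red P_1(k+2,n)$.

\emph{(2)} Let $1\le j\le t$ and $k,k',n,n'\ge1$. Put $n''=n+n'+2k+1$ and
$$
 W=b_j\,y^{k+1}x^ny^{k+1}\,c_j\lb j\,\by^{k'}\bx^{n'}\by^{k'}\,\rb jm_j.
$$
If $k\ne k'$, then $W\red0$. If $k=k'$, then $W\red P_{j+1}(k+1,n'')$ for $j<t$, and $W\red Q(k+1,n'')$ for $j=t$.
\end{prop}

\begin{proof}
For $0\le j\le t$ put $H_j(k,n)=b_jy^kx^ny^kr\rb jm_j$. We claim that
\begin{equation}\label{H}
 H_j(k,n)\red P_{j+1}(k,n)\quad(j<t),\qquad H_t(k,n)\red Q(k,n).
\end{equation}
The second reduction is one application of~\eqref{s4}. For the first, apply~\eqref{s4} and move $l$ and $l'$ to the left by~\eqref{s3}. This gives
$$
 b_jl\,\by^k\bx^n\by^k\,\rb{j+1}m_{j+1}-b_jl'\,y^kx^ny^{k+1}c_{j+1},
$$
and it remains to apply~\eqref{s5}.

(1) By \eqref{s6}, \eqref{s3} and~\eqref{s5} we have $Q(k,n)ss\red b_ty^kx^ny^{k+2}l\rb0m_0\red R(k,n)$. Similarly,
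$$
 s's'R(k,n)\red b_0yyr\,\by^k\bx^n\by^{k+2}\,\rb0m_0\red H_0(k+2,n),
$$
and we use~\eqref{H}.

(2) Apply the first rule in~\eqref{s1} once, and then the second one $\min(k,k')$ times. After each application move the two letters $d$ to the left, where they turn into letters~$x$. If $k\ne k'$, the resulting word contains $xc\by$ or $yc\bx$, and so reduces to~$0$. If $k=k'$, the resulting word is
$$
 b_j\,y^{k+1}x^{n+2k+2}\,c\,\bx^{n'}\by^k\,\rb jm_j.
$$
By~\eqref{s2} it reduces to $b_jy^{k+1}x^{n+2k+2}\,r\,\bx^{n'-1}\by^{k+1}\rb jm_j$, and then by~\eqref{s3} to $H_j(k+1,n'')$. Now use~\eqref{H}.
\end{proof}

\begin{prop}\label{complete}
The system $\SC_t$ is complete. Its ideal is generated by $G_1$ and the relations \eqref{s1}--\eqref{s7}.
\end{prop}

\begin{proof}
We list all ambiguities. The list also shows that no left side contains another.

1. \emph{Ambiguities involving a bracket rule.} None of the two-letter words in~\eqref{s7} is a subword of another left side. No left side ends with a closing bracket or begins with an opening one. So only two kinds of ambiguity occur.

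The first is $\rb jw$, where $w$ is a left side beginning with a letter of~$U_j$. Then every word on the right side of the rule for $w$ also begins with a letter of~$U_j$. Indeed, the only such rules with nonzero right sides are~\eqref{s5} with an index $i\ge j$, and the long rules of type $P_i$ with $i>j$.

The second is $w\lb j$, where $w$ is a left side ending with a letter of~$V_j$. Then every word on the right side also ends with a letter of~$V_j$. Here the rules to check are~\eqref{s4} with an index $i>j$, and the long rules of type $P_i$ with $i>j$.

In both cases the two results reduce to~$0$.

2. \emph{Two headed left sides.} The left sides of the short rules are headed, and these rules form a separated system. The words of types $Q$ and $R$ are also headed. Two words of type $Q$ with a common head coincide, because $b_t$ occurs only at their beginning. The same holds for type $R$, because $m_0$ occurs only at the end. By Proposition~\ref{heads}, the only ambiguities are $G_iss$ with $G_i$ of type $Q$, and $s's'G_i$ with $G_i$ of type~$R$. The long rule gives~$0$. The short rule leads to $G_{i+1}$ by Proposition~\ref{calc}(1), and $G_{i+1}\red0$.

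3. \emph{A headed left side and a leading word of type $P_j$.} The latter consists of right letters. A headed word that meets it has its head further to the left, and therefore contains its first letter $m_j$, where $1\le j\le t$. The only such left side is $r\rb jm_j$, and the ambiguity begins with $r\rb jm_j\lb j$. After the rule~\eqref{s4} is applied, every summand has a letter of $V_j$ immediately before~$\lb j$. After the long rule is applied, the word contains $\rb jb_j$. Both results reduce to~$0$.

4. \emph{Two leading words of types $P_j$ and $P_{j'}$.} In these words the letters $m_i$ occur only at the two ends. Hence $j=j'$, and the ambiguity has the form
$$
 m_j\lb j\,\by^k\bx^n\by^k\,\rb j\,m_j\,\lb j\,\by^{k'}\bx^{n'}\by^{k'}\,\rb jm_j,
$$
where $G_i=P_j(k,n)$ and $G_{i'}=P_j(k',n')$. Rewriting the second occurrence creates the subword $\rb jb_j$ and leads to~$0$. Rewriting the first gives the word $W$ of Proposition~\ref{calc}(2). If $i\ne i'$, then $k\ne k'$ and $W\red0$. If $i=i'$, then $W\red G_{i+1}\red0$.

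Thus the system is complete. In cases 2 and 4 we rewrote one word both to $0$ and to $G_{i+1}$, using only $G_i$ and \eqref{s1}--\eqref{s7}. The second assertion follows by induction on~$i$.
\end{proof}

Theorem~\ref{sharp} follows from Proposition~\ref{complete}, Lemma~\ref{diamond} and~\eqref{psi}.

We shall use the words $R_N$ to start computations. The next lemma shows that this does not disturb the system~$\SC_t$.

\begin{df}
Extend $\Sigma$ by finitely many new letters, among them a left letter~$\sigma$. A system of rules in the extended alphabet is an \emph{attachment} if one of its left sides is $\sigma m_{t+1}\lb{t+1}$, and each of the others is a headed word that has a new head and contains no letters of $\Sigma$ other than $\bx$, $\by$, $\rb0$, $m_0$.
\end{df}

\begin{lm}[on attachments]\label{attach}
The only ambiguities between a rule of an attachment and a rule of $\SC_t$ are the words $\sigma R_N$, $N\ge1$.
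\end{lm}

\begin{proof}
By Proposition~\ref{heads}, a headed left side of $\SC_t$ can meet only $\sigma m_{t+1}\lb{t+1}$. Since $\sigma\ne s'$, it must be one of the~$R_N$. The leading words of type $P_j$ are excluded as in case 3 above. Finally, the only letter occurring both in~\eqref{s7} and in a left side of the attachment is $m_{t+1}$. Its neighbours there are $\sigma$ and $\lb{t+1}$, and these do not occur in~\eqref{s7}.
\end{proof}

\section{Realization}\label{real}

We first identify the admissible functions with the cogrowth functions of recursively presented algebras. Then we pass to finite presentations.

\subsection{Admissible functions}

If $K'\ge K$, then induction on $n$ gives
$$
 \Phi_{f,K'}(n)=\Phi_{f,K}(n)+(K'-K)\sum_{j=1}^{n-1}(K')^{n-1-j}\,\Phi_{f,K}(j).
$$
Hence the constant $K$ in the definition of admissibility can always be increased. It follows that if two counting functions of at most exponential growth differ by a computable function, and one of them is admissible, then so is the other.

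\begin{prop}\label{nec}
The cogrowth of a recursively presented algebra $B=F\langle X\rangle/I$ is admissible.
\end{prop}

\begin{proof}
The subfield $F_0$ generated by $\Lambda$ is finitely generated, hence computable. So we can enumerate the ideal of $F_0\langle X\rangle$ generated by the $\rho_i$, together with the leading words of its nonzero elements. Extension of scalars does not change the set of leading words. Thus the reducible words of $B$ can be enumerated.

We may assume that $X$ is nonempty. Put $K=4|X|$; then $\Delta O_B(n)\le K^n$. Let $\Omega_i$ be the set of subword-minimal words among those enumerated in the first $i$ steps, and put
$$
 \Phi^{(i)}(n)=\sum_{w\in\Omega_i,\ |w|\le n}K^{n-|w|}.
$$
This is computable from $i$ and $n$, and it equals $\Phi_{O_B,K}(n)$ when $i$ is large. It remains to show that it does not decrease with~$i$.

A change of $\Omega_i$ consists in adding one word $w$ and deleting some words that properly contain it. If $|w|>n$, the sum does not change. Otherwise it gains $K^{n-|w|}$. At most $(j+1)|X|^j\le(K/2)^j$ words of length $|w|+j$ contain~$w$. So the sum loses at most
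$$
 \sum_{j\ge1}(K/2)^jK^{n-|w|-j}=K^{n-|w|}.\qedhere
$$
\end{proof}

\begin{prop}\label{suf}
Every admissible function $f$ is the cogrowth of a recursively presented monomial algebra.
\end{prop}

\begin{proof}
We use the standard construction of a prefix code with prescribed word lengths. Let $f$ be admissible with the constant $K_0$, and put $K=4K_0^2$. The function
$$
 T(n)=\sum_{j=2}^n\Delta f(j)K^{n-j}=\Phi_{f,K}(n)-f(1)K^{n-1}
$$
is lower semicomputable. Since $\Delta f(j)K^{1-j}\le4^{1-j}$ for $j\ge2$, we have $T(n)<K^{n-1}$. Also $T(1)=0$ and $T(n)=KT(n-1)+\Delta f(n)$ for $n\ge2$.

Take the alphabet consisting of a marker $*$, the digits $0,\dots,K-1$, and $f(1)$ further letters. Forbid these further letters. For $n\ge2$, forbid each word $*w$ in which $w$ is a string of $n-1$ digits whose value in base $K$ is less than $T(n)$. The forbidden words are recursively enumerable.

One word $*w$ can contain another only as a prefix. Since $T(n)\ge KT(n-1)$, a forbidden word $*w$ remains forbidden when a digit is appended. Hence a word $*w$ of length $n\ge2$ is an obstruction exactly when the value of $w$ lies in $[KT(n-1),T(n))$. There are $\Delta f(n)$ such words.
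\end{proof}

\subsection{A machine that prints the relations}

Let $B=F\langle X\rangle/I$ be recursively presented, with relations $\rho_0,\rho_1,\dots$. Record a relation $w_1+\dots+w_k$, where the $w_i$ are strings of elements of $X\cup\Lambda$, as the string ${+}w_1{+}w_2\cdots{+}w_k{+}$. Assign to the symbols of this string the following matrices over $F\langle X\rangle$:
$$
 D(\gamma)=\begin{pmatrix}1&0&0\\0&\gamma&0\\0&0&1\end{pmatrix}\quad(\gamma\in X\cup\Lambda),\qquad
 D(+)=\begin{pmatrix}1&1&0\\0&0&1\\0&0&1\end{pmatrix}.
$$
The $(1,3)$ entry of their product along the string is $w_1+\dots+w_k$. Indeed, a path of indices contributing to this entry passes from $1$ to $2$ at some plus sign, and from $2$ to $3$ at the next one.

We use a register machine~\cite{Min}. Each instruction does one of four things: it increments a register; or it tests a register for zero and decrements it if it is nonzero; or it prints a symbol; or it halts. The next instruction is determined by the current one and the outcome of the test, if there is one. Choose a program, with initial instruction $q_0$, which first clears all registers except the first, then prints the record of $\rho_v$, where $v$ is the initial content of the first register, and halts.

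Assign distinct primes $p_1,\dots,p_\kappa$ to the registers. Take a prime $p>4\max p_i$ and put $M=pp_1\cdots p_\kappa$. A positive integer $N$ codes the contents of the registers by its exponents at the primes~$p_i$. Its exponent at $p$ is the number of steps that we are still allowed to make. If $p\mid N$, then executing an instruction $q$ replaces $N$ by $\theta N$, where
$$
 \theta=\begin{cases}
 p_i/p&\text{if the $i$th register is incremented,}\\
 1/(pp_i)&\text{if the $i$th register is decremented,}\\
 0&\text{if the machine halts,}\\
 1/p&\text{otherwise.}
 \end{cases}
$$
Let $q'$ be the next instruction, with $q'=q$ on halting. Let $D$ be the matrix of the printed symbol, or the identity matrix if nothing is printed. Write $N=Mn+u$ with $1\le u\le M$. Then $\theta$, $q'$ and $D$ depend only on $q$ and~$u$. The numbers $\theta M$ and $\theta u$ are integers. Also $\theta u+2<u$, because $\theta<1/4$ and $u\ge p>8$.

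Introduce new left letters $a,o_1,o_2,o_3$, right letters $\ba,\#$, and heads $h_q$ and $h_{q,u}$. For all instructions $q$, all $1\le u\le M$ and $i=1,2,3$ take the rules
\begin{equation}\label{m1}
 h_q\ba^{M+1}\to a^Mh_q\ba,\qquad h_q\ba^u\#\to0\quad(p\nmid u),\qquad
 o_ih_q\#\to\begin{cases}1,&i=3,\\0,&i\ne3,\end{cases}
\end{equation}
and, if $p\mid u$, the rules
\begin{equation}\label{m2}
 h_q\ba^u\#\to h_{q,u}\ba^{\theta u+2}\#,\qquad
 a^Mh_{q,u}\to h_{q,u}\ba^{\theta M},\qquad
 o_ih_{q,u}\ba^2\to\sum_{j=1}^3D_{ij}\,o_jh_{q'}.
\end{equation}
We require $h_q>a$ for the first rule. All the other rules decrease length.

\begin{lm}[on printing]\label{print}
For every $N\ge1$, the rules \eqref{m1} and \eqref{m2} rewrite $o_1h_{q_0}\ba^N\#$ either to $0$ or to one of the~$\rho_v$. Every $\rho_v$ is obtained in this way.
\end{lm}

\begin{proof}
Let $N=Mn+u$ as above. Then $o_ih_q\ba^N\#\red o_ia^{Mn}h_q\ba^u\#$. If $p\nmid N$, this word reduces to~$0$. Otherwise it reduces to
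$$
 o_ia^{Mn}h_{q,u}\ba^{\theta u+2}\#\ \red\ o_ih_{q,u}\ba^{\theta N+2}\#\ \red\ \sum_jD_{ij}\,o_jh_{q'}\ba^{\theta N}\#.
$$
So after any number of executed instructions we have an element $\sum_jg_j\,o_jh_q\ba^{N'}\#$, where $(g_1,g_2,g_3)$ is the first row of the product of the matrices printed so far. All summands have the same $q$ and~$N'$.

If the exponent of $p$ is exhausted before the halting instruction has been executed, then all summands reduce to~$0$. Otherwise we reach $N'=0$. The last rule in~\eqref{m1} then leaves $g_3=\rho_v$, where $v$ is the exponent of $p_1$ in~$N$. This second case occurs for $N=p_1^vp^k$ with $k$ large.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{embed}]
Take the disjoint union of $X$, $\Sigma$ and the alphabet of the machine. The letters of $X$ belong to none of the three kinds. Add a left letter $\sigma$, heads $e,e'$, and the rules
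\begin{equation}\label{ad}
\begin{gathered}
 \sigma m_{t+1}\lb{t+1}\to o_1h_{q_0}e,\qquad e\by^{t+2}\to\ba e,\qquad e\bx\to\#e',\\
 e'\bx\to e',\qquad e'\by\to e',\qquad e'\rb0m_0\to1.
\end{gathered}
\end{equation}
Extend the orders chosen so far, so that $\sigma>o_1$ and $e>\#$. The first block of letters $\by$ in $R_N$ has length $(t+2)N$. Hence these rules give
\begin{equation}\label{start}
 \sigma R_N\red o_1h_{q_0}\ba^N\#.
\end{equation}

Let $A$ be defined by the system $\SC_t$, the rules \eqref{m1}--\eqref{ad}, and a complete system $\mathcal B$ for~$B$. We claim that the whole system is complete. The left sides of $\mathcal B$ are words in $X$, and no other left side contains a letter of~$X$. The rules \eqref{m1}--\eqref{ad} form a separated system and an attachment. By Proposition~\ref{complete} and Lemma~\ref{attach}, only the ambiguities $\sigma R_N$ remain to be checked. The long rule gives~$0$. The other rule leads to an element of $I$, by~\eqref{start} and Lemma~\ref{print}, and $\mathcal B$ rewrites this element to~$0$.

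By Lemma~\ref{diamond}, the obstructions of $A$ are those of $B$, the leading words of the $G_i$, and finitely many other words. This gives the required formula for $O_A$. The irreducible words of $B$ form a basis of $B$ and remain irreducible in $A$, so the natural map $B\to A$ is injective.

Finally, let $J$ be the ideal generated by the finitely many relations $G_1$, \eqref{s1}--\eqref{s7} and \eqref{m1}--\eqref{ad}. By Proposition~\ref{complete}, it contains all the $G_i$, and in particular all the~$R_N$. By~\eqref{start} and Lemma~\ref{print}, it contains all the $\rho_v$, and hence the relations of~$\mathcal B$. Thus $J$ is the ideal of relations of $A$, and $A$ is finitely presented.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is a special case of Proposition~\ref{nec}.

For (2), take $B$ with $O_B=f$ from Proposition~\ref{suf}, and apply Theorem~\ref{embed} with $2/t\le\eps$.

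For (3), suppose first that $f$ is admissible. Since $\Delta f\ge1\ge\Delta\psi_1$, the function $f-\psi_1$ is a counting function. It is admissible because $\psi_1$ is computable. Take $B$ with $O_B=f-\psi_1$ and apply Theorem~\ref{embed} with $t=1$. Then $O_A-f$ is eventually constant. Conversely, if $O_A-f$ is eventually constant, then it is computable, and $f$ is admissible by~(1).
\end{proof}

\begin{remark}
If $f$ is admissible and $f(n)/\log n\to\infty$, then part~(2) gives $O_A(n)/f(n)\to1$. For functions that are not strictly increasing we do not claim a description up to an additive constant.
\end{remark}

\section{Graded algebras}

In the previous section short relations were derived from very long ones. In a graded algebra this is impossible, and the place of semicomputability is taken by a bound on memory. We call functions $f$ and $g$ \emph{linearly equivalent} if $f(n)\le Cg(Cn)+C$ and $g(n)\le Cf(Cn)+C$.

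\begin{df}
A counting function $f$ is \emph{$F$-computable in linear space} if there is a nondeterministic Turing machine with the following property. On input $n$, every computation path halts and outputs an integer, using $O(n)$ cells including the output. The number of paths with output $v$, viewed as an element of $F$, equals $1$ for $v=f(n)$ and $0$ for all other~$v$.
\end{df}

In characteristic zero this is ordinary computability in linear space. In characteristic $p$ it also allows counting modulo~$p$.

\begin{thm}\label{graded}
\emph{(1)} If $f$ is $F$-computable in linear space, then there is a finitely presented graded algebra whose cogrowth is linearly equivalent to $f(n)+\log n$.

\emph{(2)} The cogrowth of every finitely presented graded algebra over $\mathbb F_p$ is $\mathbb F_p$-computable in linear space.
\end{thm}

By Lemma~\ref{gap}, this settles the graded problem over $\mathbb F_p$. Up to linear equivalence, the unbounded cogrowth functions are exactly the counting functions that are $\mathbb F_p$-computable in linear space and grow at least logarithmically. Over other fields we prove only part~(1). For example, it realizes $(\log n)^{1+\lambda}$ and $n^\lambda$ for every rational $\lambda>0$, and $2^{n^\lambda}$ for every rational $\lambda\in(0,1]$.

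\begin{proof}[Proof of part (1)]
Take $t=1$. Let $\ell_N=2\nu_N+1$ be the length of $R_N$, put $\ell_0=0$, and let $g_N=f(\ell_N)-f(\ell_{N-1})$. Note that $g_N\le2^{C\ell_N}$. From each $R_N$ we shall derive $g_N$ monomial relations, numbered from $1$ to $g_N$, so that the relation $i$ produces the relations $2i$ and $2i+1$.

\emph{Step 1: a sweeping machine.} Such a machine has a tape of fixed length over an alphabet $\Gamma$, with blank symbol $\gamma_0$, and a set of states $\mathcal Q_+\sqcup\mathcal Q_-$. In a state from $\mathcal Q_+$ it rewrites the current cell and passes to a state from $\mathcal Q_+$, possibly nondeterministically, and moves right. States from $\mathcal Q_-$ behave in the same way but move left. On leaving the tape in a state $q$, the machine turns back in a state $q^\circ$ of the opposite kind. The exceptions are two states $q_{\rm yes},q_{\rm no}\in\mathcal Q_+$, in which it halts on leaving the tape.

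A Turing machine that uses $O(\nu)$ cells can be simulated by a sweeping machine on $\nu$ cells, with a bijection between computation paths. One stores several cells in one, marks the position of the head, and makes each move during a pass in the appropriate direction.

For $\Gamma$ large enough, an integer $i\le g_N$ can be recorded in positional notation by a tape $T_N(i)$ of length~$\nu_N$. Choose a sweeping machine with three initial states $q_*,q_0,q_1\in\mathcal Q_+$ that works as follows. Started in $q_*$ on a blank tape of length $\nu_N$, it puts $i'=1$. Started in $q_b$, $b\in\{0,1\}$, on $T_N(i)$ with $1\le i\le g_N$, it puts $i'=2i+b$. It finds $\ell_N$ and $\ell_{N-1}$ from the length of the tape, runs the machine for $f$ on these two numbers, and compares $i'$ with the difference of the outputs. If $i'$ does not exceed this difference, it writes $T_N(i')$ and halts in $q_{\rm yes}$. Otherwise it halts in $q_{\rm no}$. (We take $\Gamma$ large enough to record all numbers up to $2g_N+1$.)

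The number of paths ending in $q_{\rm yes}$ is equal in $F$ to $1$ if $i'\le g_N$, and to $0$ otherwise. All paths halt, so no path repeats a configuration. Hence there is a constant $K$ such that every path makes fewer than $K^{\nu_N-1}$ passes.

\emph{Step 2: the rules.} We extend $\Sigma$ afresh. The new left letters are $\sigma$, $\sigma_0$, $\sigma_1$, $o$, the digits $\delta_0<\dots<\delta_{K-1}$, and the letters $\gamma\in\Gamma$. The new right letters are $\#$, $\bar\delta$ and the letters $\bar\gamma$ for $\gamma\in\Gamma$. The new heads are $e,\tau,\tau',\alpha,\beta$ and the states. Let $\sigma,\sigma_0,\sigma_1,e,\tau,\tau'$ and the states from $\mathcal Q_+$ be larger than all other letters. Let $\alpha$, $\beta$ and the states from $\mathcal Q_-$ be smaller than all other letters.

The first group of rules prepares the tape. Here $\xi,\eta\in\{\bx,\by\}$.
\begin{gather*}
 \sigma m_{t+1}\lb{t+1}\to oe\tau',\qquad \tau'\xi\to\xi\tau',\qquad \tau'\rb0m_0\to\bl\bl\#,\\
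 e\xi\eta\to\delta_{K-1}e\tau,\qquad \tau\xi\to\xi\tau,\qquad \tau\bl\to\bl\bl,\qquad e\xi\bl\to\delta_{K-1}q_*\bl.
\end{gather*}
The word $R_N$ has $2\nu_N-3$ letters between its brackets, so these rules give
$$
 \sigma R_N\red o\,\delta_{K-1}^{\,\nu_N-1}\,q_*\,\bl^{\,\nu_N}\#.
$$

The second group runs the machine. The sums are taken over its transitions $(q,\gamma)\mapsto(q',\gamma')$, and the rule for $q\#$ is omitted for the two halting states.
\begin{align*}
 &q\bar\gamma\to\textstyle\sum\gamma'q', && q\#\to q^\circ\#, && q\bar\delta\to\delta_{K-1}q && (q\in\mathcal Q_+);\\
 &\gamma q\to\textstyle\sum q'\bar\gamma', && \delta_0q\to q\bar\delta, && \delta_jq\to\delta_{j-1}q^\circ\quad(j>0) && (q\in\mathcal Q_-).
\end{align*}
Each turn at the left end of the tape subtracts $1$ from the number written there in base~$K$. If this number starts with at least $\nu_N-1$ digits $\delta_{K-1}$, it suffices for the whole computation.

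The third group finishes a computation and starts the next ones:
\begin{gather*}
 q_{\rm no}\#\to0,\qquad q_{\rm yes}\#\to\beta\#,\qquad \gamma\beta\to\beta\bar\gamma,\qquad \delta_j\beta\to\beta\bar\delta,\\
 o\beta\to\alpha\bar\delta,\qquad \sigma_b\alpha\to oq_b\quad(b=0,1).
\end{gather*}
All these rules are homogeneous and decreasing, and together they form a separated system.

\emph{Step 3: the obstructions.} For $1\le i\le g_N$ put
$$
 Z(N,i)=\alpha\,\bar\delta^{\,\nu_N+\lfloor\log_2i\rfloor}\,\overline{T_N(i)}\,\#,
$$
and for $i>g_N$ put $Z(N,i)=0$. Summing over the computation paths, we obtain
\begin{equation}\label{tree}
 \sigma R_N\red Z(N,1),\qquad \sigma_bZ(N,i)\red Z(N,2i+b)\quad(1\le i\le g_N).
\end{equation}
Add the rules $Z(N,i)\to0$ for $1\le i\le g_N$. Their left sides are distinct headed words. None is a prefix of another, since $\#$ occurs only at the end. Together with the three groups above, these rules form an attachment. Let $A$ be defined by this attachment and~$\SC_t$.

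By Proposition~\ref{heads} and Lemma~\ref{attach}, the only ambiguities beyond those of $\SC_t$ are the words on the left in~\eqref{tree}. Each reduces to $0$ in both ways, so the system is complete. By~\eqref{tree} and Proposition~\ref{complete}, all the relations $Z(N,i)$ and $G_i$ follow from $G_1$ and the finitely many remaining rules. Thus $A$ is a finitely presented graded algebra.

The length of $Z(N,i)$ is $\ell_N+1+\lfloor\log_2i\rfloor$, which lies between $\ell_N$ and $C\ell_N$. We have $g_1+\dots+g_N=f(\ell_N)$, and the ratios $\ell_{N+1}/\ell_N$ are bounded for $N\ge1$. Hence, for a suitable $C$, the number of words $Z(N,i)$ of length at most $n$ lies between $f(\lfloor n/C\rfloor)$ and $f(n)$. The other obstructions contribute $\psi_1(n)+O(1)$, and~\eqref{psi} completes the proof.
\end{proof}

\begin{proof}[Proof of part (2)]
A language belongs to the class $\mathrm{Mod}_p\mathrm L$ if some nondeterministic machine, working in logarithmic space and halting on all paths, has a number of accepting paths not divisible by $p$ exactly on the words of this language. We use two known facts~\cite{BDHM,HRV}. First, the rank of a matrix over $\mathbb F_p$ is computable in logarithmic space with an oracle from $\mathrm{Mod}_p\mathrm L$. Second, a language decidable in logarithmic space with such an oracle itself belongs to $\mathrm{Mod}_p\mathrm L$.

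Let $A$ be given by finitely many homogeneous relations. For $m\le n$, form the matrix whose columns are indexed by the words of length $m$ and whose rows are the elements $u\rho w$ of degree $m$, where $\rho$ is a defining relation and $u,w$ are words. It has size $2^{O(n)}$, and its entries are computable in space $O(n)$. A word of length $m$ is reducible exactly when its column is not in the span of the columns of the larger words. This is decided by comparing two ranks. Running through all words of length at most $n$ and their subwords, we can therefore count the obstructions. It follows that the language of pairs $(1^{2^n},v)$ with $v=O_A(n)$ belongs to $\mathrm{Mod}_p\mathrm L$.

For $v\le2^{Cn}$ the corresponding machine can be simulated in space $O(n)$, without writing down the word $1^{2^n}$. Run it $p-1$ times and accept if all runs accept. The number of accepting paths is then congruent to $1$ modulo $p$ if $v=O_A(n)$, and to $0$ otherwise. Now guess $v\le2^{Cn}$, perform this test, split every rejecting path into $p$ paths, and output~$v$. This machine has the required property.
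\end{proof}

\begin{remark}
Up to linear equivalence, all the cogrowth functions constructed in this paper occur for algebras with two generators $a<b$. Given a complete system on $k$ letters, replace the $i$th letter by $a^2b^iab^{k+1-i}$. These words have equal length, increase with $i$, and have no proper overlaps. So the ambiguities of the new system are the images of the old ones, and the new system is complete. Finite presentability and homogeneity are preserved, and the cogrowth becomes $O_A(\lfloor n/(k+4)\rfloor)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ufn} V.~A.~Ufnarovskij. Combinatorial and asymptotic methods in algebra. Itogi Nauki i Tekhniki, Sovrem. Probl. Mat. Fund. Napr. 57 (1990), 5--177.

\bibitem{BBL} A.~Ya.~Belov, V.~V.~Borisenko, V.~N.~Latyshev. Monomial algebras. J. Math. Sci. 87 (1997), 3463--3575.

\bibitem{Lav} P.~Lavrov. Minimal number of restrictions defining a periodic word (in Russian). \texttt{arXiv:1412.5201}. See also \texttt{arXiv:1209.0220}.

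\bibitem{Chel} G.~R.~Chelnokov. On the number of restrictions defining a periodic sequence (in Russian). Model. i Analiz Inform. Sistem, 2007.

\bibitem{BC} I.~I.~Bogdanov, G.~R.~Chelnokov. The maximal length of the period of a word defined by $n$ restrictions (in Russian). arXiv preprint, May 2013.

\bibitem{KMM} A.~Ya.~Kanel-Belov, I.~Melnikov, I.~Mitrofanov. On cogrowth function of algebras and its logarithmical gap. \texttt{arXiv:1912.03345}.

\bibitem{BZ} J.~Bell, E.~Zelmanov. On the growth of algebras, semigroups, and hereditary languages. Invent. Math. 224 (2021). \texttt{arXiv:1907.01777}.

\bibitem{Bel} V.~Ya.~Belyaev. Subrings of finitely presented associative rings. Algebra i Logika 17 (1978), 627--638.

\bibitem{BO} Yu.~Bahturin, A.~Olshanskii. Filtrations and distortion in infinite-dimensional algebras. \texttt{arXiv:1002.0015}.

\bibitem{IM} I.~Ivanov-Pogodaev, S.~Malev. Finite Gr\"obner basis algebras with unsolvable nilpotency problem and zero divisors problem. \texttt{arXiv:1606.01566}.

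\bibitem{Min} M.~Minsky. Computation: Finite and Infinite Machines. Prentice-Hall, 1967.

\bibitem{Berg} G.~M.~Bergman. The diamond lemma for ring theory. Adv. Math. 29 (1978), 178--218.

\bibitem{BDHM} G.~Buntrock, C.~Damm, U.~Hertrampf, C.~Meinel. Structure and importance of logspace-MOD class. Math. Systems Theory 25 (1992), 223--237.

\bibitem{HRV} U.~Hertrampf, S.~Reith, H.~Vollmer. A note on closure properties of logspace MOD classes. Inform. Process. Lett. 75 (2000), 91--93.

\end{thebibliography}
\end{document}
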